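# Exact results on lattice fluctuations and the pseudo-gap in spin-Peierls chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** The effect of one-dimensional lattice fluctuations on electronic properties is treated without a Ginzburg-Landau expansion or a truncated self-energy. For the bosonized weakly localized chain, at any temperature and phonon frequency, the spin-Peierls correlation length is shown to follow from the free energy at imaginary field. It obeys $\xi^{-1}\le 2\pi^2T\chi_s+\frac{\pi^2}{2}T\chi_c$, and lattice fluctuations depress the spin susceptibility monotonically. For the XY spin-Peierls chain and the half-filled Peierls chain on a classical Toda lattice, the full thermal problem is solved exactly by one integral equation. This gives the pseudo-gap at all temperatures and the low-temperature susceptibility with its prefactor. Consequences for (TMTTF)$_2$PF$_6$ are discussed.

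## I. INTRODUCTION

In (TMTTF)$_2$X, one-dimensional $2k_F$ diffuse scattering appears far above the spin-Peierls (SP) transition, together with a fall of the susceptibility and of the nuclear relaxation rate. Bourbonnais and Dumoulin [1] gave a microscopic theory of this regime, going beyond the mean-field treatment of Cross and Fisher [2]. They derived a quartic Ginzburg-Landau functional by the renormalization group, and fed its fluctuations back to the electrons through the lowest-order self-energy of Lee, Rice and Anderson [3]. Neither step is controlled below the mean-field temperature $T^0_{SP}$.

For interacting chains, later work has refined the mean-field theory and included a finite phonon frequency [4]. For free electrons, the pseudo-gap has been computed to all orders when the statistics of the gap field are prescribed [5]. With the true statistics, which include the electronic free energy of each lattice configuration, the reference results are Monte Carlo simulations [6]. We know of no exact solution of that thermal problem.

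This paper removes both approximations of Ref. [1]. For the interacting model we derive exact relations between the structural and magnetic quantities, and find that the low-temperature behaviour proposed in Ref. [1] violates one of them. At the free-fermion points we calculate the density of states and the thermodynamics exactly.

The tools are borrowed. The correlation inequalities go back to Ginibre and Fröhlich-Park [7], Messager, Miracle-Solé and Pfister [8], and Regev and Stephens-Davidowitz [9]. Imaginary fields have been used to study integrable gases and Lieb-Schultz-Mattis anomalies [10]. The ground states of the Toda-Peierls chain were found by Brazovskii, Dzyaloshinskii and Krichever [11]. The link between Toda ensembles and log-gases is due to Spohn and has been extended by others [12], on the basis of Ref. [13]. Our contribution is to show that the thermal SP problem, fermion determinant included, has these structures, and to work out the consequences.

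We do not obtain a closed form for the susceptibility of the interacting chain. Our result on nuclear relaxation concerns a frequency average rather than the zero-frequency rate.

## II. THE MODEL AND THE PARTITION FUNCTION

### A. Interacting electrons

We bosonize the model of Ref. [1] in the standard way [14]. The charge and spin densities are $\partial_x\Phi_c/\pi$ and $\partial_x\Phi_s/2\pi$, and the $2k_F$ bond operator is $O=\cos\Phi_c\cos\Phi_s$. As a cutoff, imaginary time is divided into $M$ slices of width $a=\beta/M$. All statements hold for every $M$, and therefore in any continuum limit. Integrating out the phonons gives the weight $e^{-S}$, with

$$
S=\int dx\;a\sum_{k=1}^M\Big\{\sum_{\alpha=c,s}\frac{v_\alpha(\partial_x\Phi_\alpha)^2+v_\alpha^{-1}(\nabla_\tau\Phi_\alpha)^2}{4\pi K_\alpha}-y\cos2\Phi_c-\frac g2\,a\sum_{k'}\mathcal D_{k-k'}O_kO_{k'}\Big\}. \tag{1}
$$

Here $g>0$ is the electron-phonon coupling and $\mathcal D>0$ is the phonon propagator at any frequency, with $\mathcal D=T$ in the adiabatic limit. The constant $y\ge0$ is the repulsive umklapp coupling $g_3$, which favours bond order. Forward scattering is contained in $K_\alpha$ and $v_\alpha$.

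The marginally irrelevant backscattering $g_1$ is set to its fixed-point value, zero. Our proofs do not cover a finite repulsive $g_1$. By the *Mott regime* we mean the limit $y\to\infty$, in which $\Phi_c=0$.

A bar denotes an average over imaginary time. The correlation length $\xi$ is the decay length of $\langle\bar O(x)\bar O(0)\rangle$. For $x\neq0$ this function is proportional to the static displacement correlation seen by x-rays.

A Zeeman energy $h$ and a chemical potential $\mu$ couple only to the total changes of $\bar\Phi_s$ and $\bar\Phi_c$ along the chain. We fix $\Phi=0$ at $x=0$, leave the end $x=L$ free, and define

$$
F_L(\mathbf q)=\big\langle\cos\mathbf q\cdot\bar{\mathbf\Phi}(L)\big\rangle,\qquad 
E(\mathbf q)=-\lim_{L\to\infty}\frac{\ln F_L(\mathbf q)}{L},\qquad \mathbf q=(q_c,q_s). \tag{2}
$$

In terms of the free energy density $f(h,\mu)$,

$$
E(\mathbf q)=\beta\big[f(2\pi iTq_s,\ \pi iTq_c)-f(0,0)\big]=2\pi^2T\chi_s\,q_s^2+\tfrac{\pi^2}{2}T\chi_c\,q_c^2+O(q^4), \tag{3}
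$$

where $\chi_s=-\partial_h^2f$ and $\chi_c=-\partial_\mu^2f$. There is no mixed term because $S$ is even in each field separately.

### B. Free fermions on a classical lattice

The second model is

$$
H=-\sum_j\sum_{r=1}^{\nu}t_j\big(c^\dagger_{jr}c_{j+1,r}+{\rm H.c.}\big)+\kappa\sum_j\big(e^{-2u_j}-1+2u_j\big),\qquad t_j=e^{-u_j}. \tag{4}
$$

The $u_j$ are classical bond extensions, and the bare hopping is the unit of energy. For $\nu=1$ this is the XY spin-Peierls chain after a Jordan-Wigner transformation. For $\nu=2$ it is the half-filled Peierls chain. At weak coupling, $\kappa\gg1$, it reduces to the usual model with linear coupling and harmonic springs [15].

On $2m$ sites the one-particle levels are $\pm\lambda_1,\dots,\pm\lambda_m$. With $z_j=t_j^2$ one has $\sum_jz_j=\sum_i\lambda_i^2$. Tracing out the fermions gives, up to a constant,

$$
Z=\int\prod_jz_j^{P_j-1}dz_j\;e^{-\sum_iU(\lambda_i)},\qquad 
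U(\lambda)=b\lambda^2-\nu\ln\Big[2\cosh\beta\lambda+2\cosh\frac{\beta h}{\nu}\Big], \tag{5}
$$

with $P_j=b=\beta\kappa$. We keep $b$ independent and set $P_j=P+\delta$ on odd bonds and $P_j=P$ on even bonds, so that $\delta$ is a dimerizing force. We write $\psi(P,\delta)=\lim m^{-1}\ln Z$. The physical chain has $P=b=\beta\kappa$ and $\delta\to0^+$.

## III. EXACT RESULTS

### A. Interacting chain

The non-Gaussian part of $-S$ is a sum of cosines of linear functionals of $\Phi$, with non-negative coefficients. Appendix A.1 shows that, for any linear functionals $A$ and $B$,

$$
\langle\cos A\cos B\rangle\ge\langle\cos A\rangle\langle\cos B\rangle,\qquad
\langle\cos2A\rangle\ge\langle\cos A\rangle^4,\qquad
|\langle\cos A\rangle_\eta|\le\langle\cos A\rangle. \tag{6a,b,c}
$$

The subscript $\eta$ means that the mean of the underlying Gaussian field is shifted to an arbitrary configuration $\eta$.

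#### 1. Correlation length

**Result 1.** *The function $E$ is real-analytic on $\mathbb R^2$, and at every temperature*

$$
\xi^{-1}=E(1,1)=\beta\big[f(2\pi iT,\ \pi iT)-f(0,0)\big], \tag{7}
$$

*where $f$ is continued analytically along the straight line from the origin.*

The proof is in Appendix A.2. In the Mott regime $\mu$ drops out, and the magnetization curve at a given temperature determines the x-ray linewidth at that temperature.

**Result 2.** *For all temperatures, couplings and phonon frequencies,*

$$
\boxed{\ \xi^{-1}\le2\pi^2T\chi_s+\tfrac{\pi^2}{2}\,T\chi_c\ } \tag{8}
$$

*and the constants cannot be improved.*

*Proof.* Equation (6b) gives $F_L(2\mathbf q)\ge F_L(\mathbf q)^4$, hence $E(2\mathbf q)\le4E(\mathbf q)$. Iterating, $E(1,1)\le4^nE(2^{-n},2^{-n})$. Letting $n\to\infty$ and using (3) and (7) gives (8).

For $g=y=0$ one has $\chi_s=K_s/2\pi v_s$, $\chi_c=2K_c/\pi v_c$ and $\xi^{-1}=\pi T(K_c/v_c+K_s/v_s)$. The bound is then an equality for all values of $K_\alpha/v_\alpha$. ∎

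#### 2. Magnetic susceptibility

**Result 3.** *Increasing $g$, increasing $y$ or decreasing $K_c$, with the other parameters of (1) fixed, cannot increase $\chi_s$ or $\chi_c$ and cannot decrease $\xi$. In particular, $\chi_s\le K_s/2\pi v_s$.*

*Proof.* The derivatives of $F_L$ with respect to $g$ and $y$ are positive combinations of the covariances in (6a). Thus $F_L$ is non-decreasing in both.

Increasing $K_c$ adds an independent centred Gaussian field $\eta$ to $\Phi_c$. The new $F_L$ is then a weighted average of the quantities $\langle\cos\mathbf q\cdot\bar{\mathbf\Phi}(L)\rangle_\eta$. By (6c) it does not exceed the old one.

Each of the three changes therefore lowers $E(\mathbf q)$, or leaves it unchanged, for every real $\mathbf q$. Taking $\mathbf q\to0$ and $\mathbf q=(1,1)$ gives the statement. ∎

In the adiabatic Mott regime this also constrains the temperature dependence. Write $g=g_R(v_sa)^{-K_s}$, with $g_R$ the cutoff-independent coupling, and measure $x$ in units of $\beta v_s$. At fixed $M$, the action then depends on $T$ only through $g_RT^{K_s-2}$. For the isotropic chain, $K_s=1$, this variable is proportional to $T^0_{SP}/T$. Hence $\chi_s$ falls monotonically on cooling, while $T\xi$ rises monotonically.

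#### 3. Nuclear relaxation

Consider the staggered transverse spin correlation $C(x,\tau)$ in the Mott regime. The two spin-flip operators insert a vortex and an antivortex of winding $2\pi$ in $\Phi_s$. Let $\eta$ be the corresponding classical field. The Gaussian action separates, so that $C=C_0Z_\eta/Z_0$, with $C_0$ independent of $g$.

The derivative $\partial_g\ln(Z_\eta/Z_0)$ is a positive combination of terms $\langle\cos A\rangle_\eta-\langle\cos A\rangle$. These are non-positive by (6c), so $C(x,\tau)$ is non-increasing in $g$ at every point. This applies in particular to

$$
C(0,\beta/2)=\frac1{2\pi}\int d\omega\,\frac{{\rm Im}\,\chi_{\rm loc}(\omega)}{\sinh(\beta\omega/2)}, \tag{9}
$$

where $\chi_{\rm loc}$ is the $2k_F$ part of the local spin response. The rate $T_1^{-1}[Q\sim2k_F]$ is proportional to $T\,{\rm Im}\chi_{\rm loc}/\omega$ at $\omega\to0$. Equation (9) shows that lattice fluctuations reduce its thermal average over $|\omega|\lesssim T$, to all orders in $g$.

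### B. Solvable chains

#### 1. Pseudo-gap at all temperatures

**Result 4.** *For $\delta>0$, let $\sigma(\lambda)>0$ and $\psi$ be the unique solution of*

$$
\boxed{\ \ln\frac{\lambda\sigma(\lambda)}2=2\delta\ln\lambda-U(\lambda)+2\int_0^\infty\!d\lambda'\,\sigma(\lambda')\ln|\lambda^2-\lambda'^2|-\psi,\qquad\int_0^\infty\!\sigma\,d\lambda=P\ } \tag{10}
$$

*Then $\psi$ is the exact log partition function per two sites of (5). The thermally averaged density of states per site and species is*

$$
D(\pm\lambda)=\tfrac12\,\partial_P\sigma(\lambda), \tag{11}
$$

*where the derivative is taken at fixed $b$, $h$ and $\delta$. The physical chain is the limit $\delta\to0^+$.*

The proof is in Appendix B. No assumption is made on the coupling or on the statistics of the lattice.

Differentiating $\psi$ twice with respect to $h$ gives the zero-field susceptibility per site,

$$
\chi_s=\frac1{4\nu T}\,\partial_P\int_0^\infty\frac{\sigma(\lambda)\,d\lambda}{\cosh^2(\lambda/2T)}. \tag{12}
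$$

The x-ray peak intensity $\mathcal S(2k_F)$, defined as the variance per site of $\sum_j(-1)^ju_j$, equals $\frac12(\partial_\delta-\frac12\partial_P)^2\psi$. Equations (10)–(12) thus replace both the Ginzburg-Landau functional and the pseudo-gap formula of Ref. [1] for these chains.

#### 2. Low temperatures

Appendix C solves (10) for $T\to0$ by matched asymptotic expansions; we do not give rigorous error bounds for this step. Let $\Delta$ be the ground-state half-gap, $\gamma$ the ground-state staggered displacement, and $E_s$ the soliton energy. The density of midgap levels is

$$
n\simeq2^{\nu+1}\gamma\sqrt R\;e^{-E_s/T}, \tag{13}
$$

where $E_s$ and $R\propto1/T$ are given at any coupling by (C2) and (C3). The two responses are

$$
\chi_s\simeq\frac n{4\nu T},\qquad\mathcal S(2k_F)\simeq\frac{\gamma^2}n. \tag{14}
$$

At weak coupling, with Fermi velocity $v$, one has $\gamma=\Delta/v$ and the known value $E_s=\nu\Delta/\pi$ [15]. For both $\nu=1$ and $\nu=2$,

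$$
\boxed{\ \chi_s\simeq\frac{\Gamma(3/4)}{\Gamma(1/4)}\,\frac{\Delta}{vT}\sqrt{\frac{2E_s}T}\;e^{-E_s/T}\ } \tag{15}
$$

Defining $\xi$ from the peak intensity by $\mathcal S=2\gamma^2\xi$, Eq. (14) gives $T\chi_s\xi\to1/(8\nu)$. For $\nu=1$ only the spin term of (8) is present, and for $\nu=2$ one has $\chi_c=4\chi_s$. In both cases the right side of (8) tends to $\pi^2/4$ times the left side. The bound is therefore an equality in the Luttinger liquid, and is within a factor $2.5$ of equality when $\xi$ is exponentially large.

The solution also bears on the interacting chain. At $K_c=K_s=1$, $v_c=v_s$ and $y=0$, the adiabatic action (1) is the bosonized form of the $\nu=2$ chain. To the accuracy of that identification, Result 3 makes (12) an upper bound on $\chi_s$ for all $K_c\le1$ and $y\ge0$, at the same bare $g$ and velocities. The susceptibility is thus at least exponentially suppressed throughout the weakly localized family. This comparison does not determine the interacting activation energy.

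## IV. APPLICATION TO (TMTTF)$_2$PF$_6$

### A. Magnetic susceptibility

Well below the localization temperature $T_\rho\approx220$ K, the charge term of (8) may be dropped, leaving

$$
\xi\ge\frac1{2\pi^2T\chi_s}. \tag{16}
$$

This relation has no adjustable parameter. According to the data analysed in Ref. [1], $\chi_s$ falls by about 40% between 60 K and the transition at 19 K. The lower bound (16) then grows by a factor $(60/19)/0.6\approx5$ over this range. This can be tested against the x-ray linewidth, insofar as interchain coupling and the residual $g_1$ can be neglected.

Equation (16) also tests the earlier theory. For large $\xi$ and pseudo-gap $\Delta$, the density of states of Refs. [1,3] at the Fermi level is $1/(2\pi\xi\Delta)$. Ref. [1] takes the low-temperature susceptibility to be proportional to this quantity. Then $T\chi_s\xi\sim T/\Delta\to0$, which violates (16).

The exact solution shows what is missing. The weight in the gap is concentrated in a peak at zero energy, which gives the Curie factor $1/T$ in (14). The lowest-order self-energy spreads it over the whole gap.

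### B. Nuclear relaxation

The observed drop of $T_1^{-1}$ below 60 K has the sign found in Sec. III A 3. The exact density of states, however, diverges at zero energy [Eq. (C4)]. A relaxation rate built from a smooth Fermi-level density of states is therefore unreliable once solitons dominate. In that range the rate should be sensitive to the Larmor frequency and to soliton motion, which we have not calculated.

## APPENDIX A: INEQUALITIES AND TRANSFER OPERATOR

### 1. Proof of (6)

Write the weight as a centred Gaussian measure times $\exp\int dJ(A)\cos A(\Phi)$, where $J$ is a finite positive measure on linear functionals. Take two independent copies $\Phi,\Phi'$ and set $\Phi_\pm=(\Phi\pm\Phi')/2$. Under the Gaussian measure, $\Phi_+$ and $\Phi_-$ are independent and identically distributed. The remaining weight is

$$
\exp\Big[2\int dJ(A)\cos A(\Phi_+)\cos A(\Phi_-)\Big].
$$

Expanding the exponential gives a positive combination of products $G(\Phi_+)G(\Phi_-)$. The two-copy average $(G,G')=\langle\!\langle G(\Phi_+)G'(\Phi_-)\rangle\!\rangle$ is therefore a positive semidefinite symmetric form, with $(1,1)=1$.

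For (6a), use $\cos A(\Phi')-\cos A(\Phi)=2\sin A(\Phi_+)\sin A(\Phi_-)$. The covariance of $\cos A$ and $\cos B$ equals $2(\sin A\sin B,\ \sin A\sin B)\ge0$.

For (6b), note that odd functions of $\Phi$, or of $\Phi_+$, average to zero. Hence

$$
\langle\cos A\rangle^2=(\cos2A,\,1),\qquad\langle\cos2A\rangle=(\cos2A,\,\cos2A).
$$

The Cauchy-Schwarz inequality gives (6b).

For (6c), give $\Phi$ the Gaussian mean $\eta$ and leave $\Phi'$ centred. Then $\Phi_\pm$ are still independent and identically distributed, with mean $\eta/2$, so the form remains positive. Finally,

$$
\langle\cos A\rangle-\langle\cos A\rangle_\eta=2(\sin A,\sin A)\ge0,\qquad
\langle\cos A\rangle+\langle\cos A\rangle_\eta=2(\cos A,\cos A)\ge0 .
$$

### 2. Proof of Result 1

The action is local in $x$, so its transfer operator along the chain is $e^{-x\mathcal H}$, with $\mathcal H$ a Schrödinger operator in $2M$ variables. Separate the two averages $\bar\Phi_\alpha$ from the remaining modes, which are harmonic oscillators of non-zero frequency. The interaction is invariant under $\bar\Phi_\alpha\to\bar\Phi_\alpha+\pi$. Bloch's theorem leads to the operators

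$$
\mathcal H(\mathbf q)=\sum_\alpha\frac{\pi K_\alpha T}{v_\alpha}\Big(-i\frac\partial{\partial\bar\Phi_\alpha}+q_\alpha\Big)^2+\mathcal H_{\rm osc}-W, \tag{A1}
$$

acting on $\pi$-periodic functions. Here $W$ is the bounded sum of cosines in (1). These operators form an analytic family with discrete spectrum.

Fourier transform in all variables, so that the averages are replaced by a momentum in $2\mathbb Z^2$. For real $\mathbf q$:

- the first term of (A1) is diagonal and real;
- $\mathcal H_{\rm osc}$ is again an oscillator Hamiltonian, with a strictly positive heat kernel;
- $W$ is a positive combination of translations. It connects all points of $2\mathbb Z^2$, because $O_k^2$ contains $\cos2\Phi_c$ and $\cos2\Phi_s$.

The Dyson series in $W$ then shows that $e^{-x\mathcal H(\mathbf q)}$ improves positivity. By the Perron-Frobenius theorem [16], the lowest eigenvalue $e(\mathbf q)$ is simple, and its eigenfunction $\Psi_{\mathbf q}$ has a strictly positive Fourier transform. Being simple and isolated for every real $\mathbf q$, $e(\mathbf q)$ is analytic in a complex neighbourhood of $\mathbb R^2$.

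By the Feynman-Kac formula,

$$
F_L(\mathbf q)=\frac{(e^{-L\mathcal H(\mathbf q)}1)(0)}{(e^{-L\mathcal H(0)}1)(0)}.
$$

Both $\Psi_{\mathbf q}(0)$ and $\int\Psi_{\mathbf q}$ are positive, so $E(\mathbf q)=e(\mathbf q)-e(0)$. The same formula holds for small complex $\mathbf q$. It identifies $E$ with the continuation of the free energy in (3).

The vector $\bar O\Psi_0$ changes sign under each shift $\bar\Phi_\alpha\to\bar\Phi_\alpha+\pi$, so it lies in the Bloch sector $(1,1)$. Its Fourier transform is non-negative and not zero, so it overlaps the ground state of that sector. Therefore $\langle\bar O(x)\bar O(0)\rangle\sim Ce^{-xE(1,1)}$ with $C>0$. ∎

## APPENDIX B: PROOF OF RESULT 4

We evaluate an auxiliary integral in two ways, following Spohn's method [12]. Let $\epsilon=P/m$. Let $I_m$ be the integral (5) with exponents $P_j$ that decrease slowly along the chain:

$$
\delta+(m-1)\epsilon,\quad(m-1)\epsilon,\quad\delta+(m-2)\epsilon,\quad\dots,\quad\epsilon,\quad\delta .
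$$

### 1. Log-gas representation

The $\lambda_i$ are the singular values of the $m\times m$ bidiagonal matrix formed by the $t_j$. The Laguerre theorem of Dumitriu and Edelman [13] states the following. If the $z_j$ are independent Gamma variables with the above shapes, the $\lambda_i$ have joint density proportional to $\prod_i\lambda_i^{2\delta-1}e^{-\lambda_i^2}\prod_{i<l}|\lambda_i^2-\lambda_l^2|^{2\epsilon}$.

The rest of the weight (5) depends only on the spectrum. Normalizing with the Laguerre-Selberg integral gives

$$
I_m=\frac{2^m\,\Gamma(\epsilon)^m}{m!\;\Gamma(P)}\int\prod_i\lambda_i^{2\delta-1}e^{-U(\lambda_i)}d\lambda_i\prod_{i<l}|\lambda_i^2-\lambda_l^2|^{2P/m}. \tag{B1}
$$

The pair interaction is of order $1/m$. For such a gas, with a finite one-body measure and a lower semicontinuous interaction bounded below, the free energy converges to the minimum of energy minus entropy [17]. These conditions hold here. The one-body measure is finite for $\delta>0$, and a factor $(1+\lambda^2)^{2P}$ can be moved into it to bound the interaction below.

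The prefactor in (B1) is $(2e/P)^me^{o(m)}$. Writing the particle distribution as $\sigma/P$, we obtain $\lim m^{-1}\ln I_m=-G(P)/P$, where

$$
G(P)=\min_{\int\sigma=P}\Big\{\int\sigma\Big[\ln\frac{\lambda^{1-2\delta}\sigma}2-1+U\Big]-\iint\sigma\sigma'\ln|\lambda^2-\lambda'^2|\Big\}. \tag{B2}
$$

At fixed mass the logarithmic energy is convex and the entropy term is strictly convex. The minimizer is therefore unique. It solves (10), with $-\psi$ replaced by the Lagrange multiplier $G'(P)$.

### 2. Decomposition into blocks

Removing the hopping on bond $j$ changes the logarithm of the fermion trace by at most $\nu\beta t_j$. The averages of $e^{\pm\nu\beta t_j}$ over Gamma laws with shapes in $(0,P+\delta]$ are bounded above and below uniformly. Cutting the chain into blocks of $\ell$ cells therefore changes $m^{-1}\ln I_m$ by $O(1/\ell)$.

Within a block the exponents become constant as $m\to\infty$. The block integral, divided by its Gamma normalizations, is continuous in the exponents down to zero. The normalizations contribute only an integrable logarithm. Letting $m\to\infty$ and then $\ell\to\infty$ gives

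$$
\lim m^{-1}\ln I_m=\frac1P\int_0^P\psi(P',\delta)\,dP'.
$$

Comparison with (B2) gives $\psi=-G'(P)$, which proves (10). The same cutting argument shows that the limit defining $\psi$ exists. As $\psi$ is finite and convex in $\delta$ for $\delta>-P$, it is continuous at $\delta=0$.

Now add to $U$ a small multiple of a smooth, compactly supported function $\varphi$. By eigenvalue interlacing, cutting a bond changes $\sum_i\varphi(\lambda_i)$ by a bounded amount, so the argument still applies. To first order, $G$ changes by $\int\sigma\varphi$ and $\psi$ by $-2\int_0^\infty D\varphi$. Hence $\sigma=2\int_0^PD\,dP'$, which is (11). ∎

## APPENDIX C: LOW-TEMPERATURE SOLUTION

### 1. Leading order and entropy correction

Set $P=\beta p$, $b=\beta\kappa$, $\sigma=\beta\sigma_0+\sigma_1$ and $\psi=\beta\psi_0+\psi_1$. Equation (10) becomes

$$
\tfrac12\lambda\sigma=\lambda^{2\delta}e^{-\beta\Omega+\phi}\big[1+2e^{-\beta\lambda}\cosh(\beta h/\nu)+e^{-2\beta\lambda}\big]^\nu, \tag{C1}
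$$

where

$$
\Omega=\kappa\lambda^2-\nu\lambda-2\!\int\!\sigma_0'\ln|\lambda^2-\lambda'^2|+\psi_0,\qquad
\phi=2\!\int\!\sigma_1'\ln|\lambda^2-\lambda'^2|-\psi_1 ,
$$

and a prime on $\sigma_{0,1}$ denotes the argument $\lambda'$.

At leading order $\Omega$ must vanish on the support $[\Delta,\Lambda]$ of $\sigma_0$ and be positive elsewhere. With $Q(\lambda)=\sqrt{(\Delta^2-\lambda^2)(\Lambda^2-\lambda^2)}$, the solution is

$$
\frac{d\Omega}{d\lambda}=-\frac{2\nu}\pi\,\lambda Q(\lambda)\int_0^\infty\frac{d\omega}{(\lambda^2+\omega^2)\,Q(i\omega)},\qquad\Omega(\Delta)=0,\qquad E_s\equiv\tfrac12\Omega(0). \tag{C2}
$$

Indeed, this expression is imaginary on the band, where its modulus is $2\pi\sigma_0$. After adding $\nu$, it continues to an odd function analytic off the two cuts. The required behaviour $2\kappa\lambda-\nu-4p/\lambda$ at infinity fixes $\Delta$ and $\Lambda$. The first of these two conditions is the gap equation $\kappa=(\nu/\pi)\int_0^\infty d\omega/Q(i\omega)$.

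The function $\partial_p\Omega$ is harmonic in $\lambda^2$ off the band, vanishes on it, and behaves as $-4\ln\lambda$ at infinity. Hence $\partial_p\Omega(0)=-4\gamma$, with $\gamma={\rm artanh}(\Delta/\Lambda)$.

As $T\to0$, $\phi$ is also harmonic in $\lambda^2$ off the band. It is bounded at infinity because $\int\sigma_1=0$, and by (C1) it equals $\ln(\beta\lambda\sigma_0/2)$ on the band. Therefore

$$
R\equiv e^{\phi(0)}=\exp\int d\varpi(\lambda)\,\ln\frac{\beta\lambda\sigma_0(\lambda)}2, \tag{C3}
$$

where $\varpi$ is the harmonic measure of the band seen from $\lambda^2=0$.

### 2. Midgap levels

For $\lambda\ll T$, but not exponentially small, (C1) gives

$$
\lambda\sigma=2w_0^2,\qquad w_0=\sqrt R\,e^{-\beta E_s}\big[2\cosh(\beta h/2\nu)\big]^\nu .
$$

At still smaller $\lambda$, the potential created by this weight must be retained. Put $s=\ln\lambda$ and $w(s)=\int_0^\lambda\sigma$. The derivative of the integral term in (10) is

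$$
4\int ds'\,\frac{w'(s')}{1-e^{2(s'-s)}}=4w+O(w''),
$$

since the kernel differs from a step by an odd, decaying function. Thus $w''=(2\delta+4w)w'$. With $w(-\infty)=0$ this integrates to

$$
w'=2\delta w+2w^2 . \tag{C4}
$$

At $\delta=0$, $w=1/[2(s_0-s)]$. Then (11) has Dyson's form $D\propto1/(\lambda|\ln\lambda|^3)$ [18], in agreement with the zero-energy peak seen numerically [5,6].

Matching $w'$ to $2w_0^2$ gives the total weight of the peak,

$$
w=\tfrac12\Big(\sqrt{\delta^2+4w_0^2}-\delta\Big).
$$

To leading order $\partial_P\ln w_0=2\gamma$. The number of midgap levels per site at $\delta=0$ is therefore $n=\partial_Pw=2\gamma w_0$, which is (13).

Levels at finite $\lambda$ contribute to (12) with weight $e^{-\beta(\Omega+\lambda)}$. In the gap $Q(\lambda)\le Q(i\omega)$, so (C2) gives $|d\Omega/d\lambda|<\nu\le2$. It follows that $\Omega+\lambda>E_s$ for $0\le\lambda\le\Delta$. These levels are exponentially subdominant, and $\chi_s=n/4\nu T$.

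Lowering $U$ by a small constant near $\lambda=0$ raises $\ln w_0^2$ by that constant. Hence $\partial\psi/\partial\ln w_0^2=\partial_Pw=4\gamma\,\partial w/\partial\ln w_0^2$, and the singular part of $\psi$ is

$$
4\gamma w=2\gamma\Big(\sqrt{\delta^2+4w_0^2}-\delta\Big).
$$

Its slope changes by $2\gamma$ between $\delta=0$ and $\delta\gg w_0$, which identifies $\gamma$ as the spontaneous staggered displacement. Its curvature gives $\mathcal S(2k_F)=\gamma/2w_0=\gamma^2/n$.

### 3. Weak coupling

For $\Delta\ll\Lambda=v$, Eq. (C2) reduces to $d\Omega/d\lambda=-(2\nu/\pi)\arccos(\lambda/\Delta)$, so that $E_s=\nu\Delta/\pi$. On the band, put $\lambda=\Delta\cosh\theta$. Then $\sigma_0=\nu\theta/\pi^2$ and $d\varpi=(2/\pi)\,d\theta/\cosh\theta$. The two standard integrals

$$
\int d\varpi\,\ln\cosh\theta=\ln2,\qquad\int d\varpi\,\ln\theta=\ln\frac{2\pi\,\Gamma(3/4)^2}{\Gamma(1/4)^2}
$$

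give $R=2\beta E_s\,\Gamma(3/4)^2/\Gamma(1/4)^2$. Substitution in (13) and (14) yields (15).

As a check, apply the same steps to the Ginzburg-Landau form $\Omega=2E_s(1-\lambda^2/\Delta^2)^{3/2}$. They give $R=6\beta E_s/\pi$, and hence a density $(2\Delta/v)\sqrt{6\beta E_s/\pi}\,e^{-\beta E_s}$ per internal state. This is the known kink density of the quartic model [19].
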